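\documentclass[11pt, letterpaper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb, amsthm, enumitem, geometry, hyperref}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\newtheoremstyle{thm}{6pt}{6pt}{\itshape}{}{\scshape}{.}{.5em}{}
\newtheoremstyle{defn}{6pt}{6pt}{\normalfont}{}{\scshape}{.}{.5em}{}
\theoremstyle{thm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{rect.4}}
\theoremstyle{defn}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{motivation}{Motivation}
\newtheorem*{summary}{Summary}
\numberwithin{equation}{thm}
\setlist[enumerate,1]{label=\textup{(\textit{\roman*})},itemsep=2pt,parsep=0pt,topsep=2pt,wide=\parindent}

\newcommand{\KK}{\mathbf{K}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
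\newcommand{\kk}{\boldsymbol{\kappa}}
\newcommand{\LL}{\boldsymbol{\Lambda}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\mhs}{\mathcal{MHS}^{\mathrm{p}}_{\KK}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Schk}{\mathrm{Sch}^{\mathrm{ft}}_{/\kk}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cpx}{Cpx}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title{\textsc{Rectification of mixed Hodge structures\\ by cellular cochains}}
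\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of B.~Drew's theorem that Deligne's mixed Hodge structures on the cohomology of schemes of finite type come from a presheaf of commutative differential graded algebras in ind-mixed Hodge structures.
On affine schemes, the presheaf is an explicit derived tensor product with Nori's cellular cochain complex.
Filtered colimits extend it to all schemes of finite type.
The construction uses only classical homological algebra, and it comes with a natural multiplicative comparison with Sullivan's polynomial forms.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

\noindent
Fix subfields $\KK \subseteq \mathbf{R}$ and $\kk \subseteq \CC$.
Write $\Schk$ for the category of $\kk$-schemes of finite type, not necessarily separated, and $\mhs$ for the category of graded-polarizable mixed Hodge $\KK$-structures.
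The main theorem of \cite{Drew} lifts P.~Deligne's mixed Hodge structure on $\HH^{\bullet}(X(\CC), \KK)$ to the level of cochains, in a way that is strictly commutative and strictly functorial in $X \in \Schk$.
We prove it in the following form.

\begin{thmA}
There is a functor $\tilde{\Gamma}_{\Hdg}: (\Schk)\op \to \CAlg(\Cpx(\Ind \mhs))$ such that:
\begin{enumerate}
\item
$\h^r\tilde{\Gamma}_{\Hdg}(X)$ is naturally isomorphic to $\HH^r(X(\CC), \KK)$ with Deligne's mixed Hodge structure, for each $r \in \mathbf{Z}$;
\item
the induced functor $\Gamma_{\Hdg}$ to the derived quasi-category underlies a symmetric monoidal functor $(\Schk)^{\mathrm{op}, \amalg} \to \cD(\Ind \mhs)^{\otimes}$;
\item
the isomorphisms in $(i)$ come from a natural zigzag of quasi-isomorphisms of commutative differential graded $\KK$-algebras between $\tilde{\Gamma}_{\Hdg}(X)$ and the algebra of polynomial forms on $X(\CC)$.
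\end{enumerate}
\end{thmA}

\noindent
Assertions $(i)$ and $(ii)$ are \cite[Theorem 3.6]{Drew}.
Taken alone, they are also satisfied by cohomology with the zero differential, which has no descent properties and is not what is intended.
Drew's construction comes with a comparison with Betti cochains, and we include $(iii)$ so that the statement carries this content.
It implies descent (\ref{rect.5}) and the integral variant of the theorem (\ref{int.1}).

Here is the idea.
An affine scheme $Y$ with a cellular filtration in the sense of M.~Nori has a cochain complex $C(Y)$ in $\mhs$, and $C(Y) \otimes C(Y') \cong C(Y \times Y')$.
This does not make $C(Y)$ an algebra, because the diagonal does not respect the filtrations.
We therefore leave $X$ unfiltered and consider symbols $f \otimes a$, where $f: X \to Y$ is \emph{any} morphism to a cellular scheme and $a \in C(Y)$.
These symbols have a commutative product,
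\[
(f \otimes a) \cdot (f' \otimes a') = (f, f') \otimes (a \times a'),
\]
and they pull back along any morphism $X' \to X$.
They span a tensor product over the category of cellular schemes.
For affine $X$, the corresponding derived tensor product is the algebra we want.

\subsection*{Relation to other work}

Drew starts from V.~Navarro~Aznar's multiplicative mixed Hodge complexes \cite{Navarro}.
He transports them along a symmetric monoidal refinement of A.~Beilinson's equivalence \cite{Beilinson-absolute}, reaches singular schemes through V.~Voevodsky's comparison of cdh-local homotopy categories, and rectifies by means of model structures on commutative algebras \cite[2.7, 3.5, 1.10]{Drew}.
J.~Cirici and G.~Horel \cite{CH} also proceed through Navarro~Aznar's complexes, Beilinson's equivalence and descent.
S.~Tubach \cite{Tubach} constructs Hodge realizations from mixed Hodge modules.
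None of these results is used here.
From Hodge theory we need only the formal properties of the cohomology \emph{groups} of pairs.
Quasi-categories appear only after $\tilde{\Gamma}_{\Hdg}$ has been constructed, in the assertions whose statements mention them.

The cellular complex and its compatibility with products are due to Nori; see \cite{HMS}.
Its homological version is a lax symmetric monoidal functor on affine varieties.
It is used to construct realizations of motives by U.~Choudhury and M.~Gallauer \cite{CG}, D.~Harrer \cite{Harrer}, and R.~Ruimy and Tubach \cite{RT}.
To obtain the theorem from that functor, one would still have to dualize and rectify.
The closest earlier work in spirit is that of K.~Gartz \cite{Gartz}, who points out that Nori's chains lack a comultiplication and builds a differential graded Lie algebra from them instead.

Our contribution is to take the derived left Kan extension of cellular \emph{cochains} and to compute it with a free algebra resolution, which gives commutativity and functoriality in one step.
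The individual tools are known.
The complex $D$ of \S1 is an instance of Deligne's d\'ecalage \cite[1.3]{HodgeII}, and a similar monoidal truncation occurs in \cite[\S2]{CH}.
The resolution in \S2 is the usual cotriple resolution, applied to commutative monoids for B.~Day's convolution product \cite{Day}.
Lemma \ref{rect.2} combines J.-P.~Jouanolou's trick \cite{Jouanolou} with a gluing construction due, for separated schemes, to A.~Gorinov and E.~Kosolapov \cite{GK}; we include the proof.
The way we make it functorial in \ref{rect.3} is modeled on the treatment of Jouanolou torsors in homotopy K-theory (cf.~\cite{Weibel-KH}).

\subsection*{Organization}

In \S1 we compare cellular cochains with polynomial forms (\ref{cell.4}).
In \S2 we construct the algebra attached to an affine scheme (\ref{aff.6}).
In \S3 we remove the affineness hypothesis and prove the theorem (\ref{rect.4}).
The integral variant is deduced in \S4.

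\subsection*{Notation and conventions}

\noindent
\textsc{Schemes:}
Unless another base is named, a scheme is a $\CC$-scheme of finite type.
We write $\Aff \subseteq \Sep \subseteq \Sch$ for the categories of affine, separated and arbitrary schemes, replaced by equivalent small categories.
A scheme is \emph{quasi-affine} if it is locally closed in an affine scheme.
Closed subsets carry the reduced structure.
We write $\HH^{\bullet}(X, Z)$ for the singular cohomology of $(X(\CC), Z(\CC))$ with coefficients in $\KK$.

\smallskip\noindent
\textsc{Complexes:}
Complexes are cohomologically graded and may be unbounded, and $\h^r$ denotes their cohomology.
A \emph{cdga} is a commutative monoid in complexes.
The forgetful functor $\omega: \Ind\mhs \to \Vect$ to $\KK$-vector spaces is exact, faithful and symmetric monoidal, and it preserves colimits.
In particular, it detects isomorphisms and quasi-isomorphisms.
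We write $\KK[S]$ for the vector space with basis $S$.

\smallskip
The proof rests on the following four classical results.

\begin{enumerate}
\item[(H)]
\textsc{Hodge theory} (\cite[\S\S8.2--8.3]{HodgeIII}, \cite[Chapter 5]{PS}).
For $Z$ closed in a separated scheme $X$, the group $\HH^r(X, Z)$ is functorially an object of $\mhs$.
Cross products and the connecting maps of triples are morphisms in $\mhs$.
The functor $X \mapsto \HH^r(X) \in \mhs$ extends to nonseparated schemes, by way of \v{C}ech nerves of affine open covers.
\item[(B)]
\textsc{The basic lemma} (\cite[3.3]{Beilinson-perverse}, \cite{Nori}, \cite[2.5.2]{HMS}).
Let $Y$ be affine of dimension $\leq n$ and let $Z \subseteq Y$ be closed of dimension $< n$.
Then $Z$ is contained in a closed subset $Z'$ of dimension $< n$ such that $\HH^r(Y, Z') = 0$ for $r \neq n$.
(If $\dim Y < n$, take $Z' = Y$.)
This is a topological statement of weak Lefschetz type, involving neither Hodge structures nor products.
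\item[(T)]
\textsc{Triangulation} (\cite{Hironaka}).
If $X$ is quasi-affine, then $X(\CC)$ has the homotopy type of a finite complex, and it can be triangulated so that finitely many given Zariski closed subsets $Z_i$ are subcomplexes.
If the $Z_i$ cover $X$, it follows that $\bigcup_i \Sing Z_i(\CC) \subseteq \Sing X(\CC)$ is a homology isomorphism.
Thus excision and the Mayer--Vietoris sequence hold for such closed covers.
\item[(S)]
\textsc{Polynomial forms} (\cite{Sullivan}, \cite[\S10]{FHT}).
Sullivan's contravariant functor $\APL$ from simplicial sets to cdgas over $\KK$ sends inclusions to surjections.
Integration is a natural quasi-isomorphism from $\APL$ to simplicial cochains, and it respects products on absolute and relative cohomology.
We put $\Omega(X) := \APL(\Sing X(\CC))$ and identify $\h^r\Omega(X)$ with $\HH^r(X)$.
\end{enumerate}

\section{Cellular cochains}

\begin{motivation}
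The terms of a cellular cochain complex are relative cohomology groups and its differentials are connecting maps.
For an algebraic filtration it is therefore a complex of mixed Hodge structures, by (H).
We need to know how it behaves under products and how it is related to $\Omega$.
\end{motivation}

\begin{summary}
Lemma \ref{cell.2} recalls Nori's results on cellular filtrations.
Proposition \ref{cell.4} answers both questions at once.
\end{summary}

\begin{defn}
\label{cell.1}
A \emph{filtration} of an affine scheme $Y$ is a chain of closed subsets $\varnothing = Y_{-1} \subseteq Y_0 \subseteq Y_1 \subseteq \cdots$ with $\dim Y_p \leq p$ for all $p$ and $Y_p = Y$ for $p \gg 0$.
It is \emph{cellular} if $\HH^r(Y_p, Y_{p-1}) = 0$ whenever $r \neq p$.
Let $\Cell$ be the category of affine schemes with a cellular filtration, whose morphisms $f: Y \to Y'$ are those satisfying $f(Y_p) \subseteq Y'_p$ for all $p$.
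We define $C: \Cell\op \to \Cpx(\mhs)$ by
\[
C^p(Y) := \HH^p(Y_p, Y_{p-1}),
\]
the differential being the connecting map of the triple $(Y_{p+1}, Y_p, Y_{p-1})$.
\end{defn}

\begin{lemma}[Nori]
\label{cell.2}
\
\begin{enumerate}
\item
The cellular filtrations $\lambda$ of an affine scheme $Z$ form a directed set under inclusion, and $\hom_{\Sch}(Y, Z) = \colim_{\lambda} \hom_{\Cell}(Y, (Z, \lambda))$ for each $Y \in \Cell$.
\item
For $Y, Y' \in \Cell$, the filtration $(Y \times Y')_n := \bigcup_{p+q=n} Y_p \times Y'_q$ is cellular, so that $\Cell$ is a symmetric monoidal category.
Cross products define an isomorphism $\mu: C(Y) \otimes C(Y') \to C(Y \times Y')$ of graded objects of $\mhs$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every filtration $Z_{\bullet}$ is contained in a cellular one $Z'_{\bullet}$.
Indeed, put $Z'_p = Z$ for $p \gg 0$ and, descending on $p$, obtain $Z'_{p-1}$ by applying (B) to $Z_{p-1} \subseteq Z'_p$.
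Filtrations exist and the union of two filtrations is a filtration, so the cellular ones are directed.
A morphism $f: Y \to Z$ respects the filtration given by $Z_p := \overline{f(Y_p)}$ for $p < \dim Z$ and $Z_p := Z$ otherwise, and hence every larger one.
This proves $(i)$.

Two distinct sets $Y_p \times Y'_q$ with $p + q = n$ meet inside $(Y \times Y')_{n-1}$, and $Y_p \times Y'_q$ meets $(Y \times Y')_{n-1}$ in $\partial_{pq} := (Y_{p-1} \times Y'_q) \cup (Y_p \times Y'_{q-1})$.
By excision and the K\"unneth formula, restriction and cross product give isomorphisms
\begin{align*}
\HH^{\bullet}\bigl((Y \times Y')_n, (Y \times Y')_{n-1}\bigr)
&\xrightarrow{\ \sim\ }
\bigoplus_{p+q=n} \HH^{\bullet}(Y_p \times Y'_q, \partial_{pq})
\\
&\xleftarrow{\ \sim\ }
\bigoplus_{p+q=n} \HH^{\bullet}(Y_p, Y_{p-1}) \otimes \HH^{\bullet}(Y'_q, Y'_{q-1}).
\end{align*}
They lie in $\mhs$ by (H), and the last term is concentrated in degree $n$.
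This proves $(ii)$.
\end{proof}

\begin{defn}
\label{cell.3}
For $X \in \Aff$, let $\Sing' X \subseteq \Sing X(\CC)$ consist of the simplices lying in some irreducible component of $X$, and put $\Omega'(X) := \APL(\Sing' X)$.
This is a presheaf of cdgas on $\Aff$, and the restriction $\Omega \to \Omega'$ is a quasi-isomorphism by (T).
We use $\Omega'$ because an element of $\Omega'(X)$ that restricts to zero on two closed subsets also restricts to zero on their union.
The exterior product $a \times b := \mathrm{pr}_1^*a \cdot \mathrm{pr}_2^*b$ makes $\Omega'$ a lax symmetric monoidal functor.

For $Y \in \Cell$, put $F^p := \ker(\Omega'(Y) \to \Omega'(Y_{p-1}))$.
This is a finite decreasing filtration of $\Omega'(Y)$.
By (S), $\h^rF^p = \HH^r(Y, Y_{p-1})$ and $\h^r\gr^p_F\Omega'(Y) = \HH^r(Y_p, Y_{p-1})$.
Define a subcomplex $D(Y) \subseteq \Omega'(Y)$ by
\[
D^n(Y) := \{ a \in \Omega'(Y)^n \mid a \in F^n,\ \mathrm{d}a \in F^{n+1} \}.
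\]
Sending $a \in D^n(Y)$ to its class in $\h^n\gr^n_F\Omega'(Y)$ defines a natural surjection $\pi: D(Y) \to \omega C(Y)$.
It is a chain map, since the connecting map is $[a] \mapsto [\mathrm{d}a]$.
\end{defn}

\begin{prop}
\label{cell.4}
The isomorphisms $\mu$ make $C$ a symmetric monoidal functor, and
\[
\omega C \xleftarrow{\ \pi\ } D \hookrightarrow \Omega'
\]
are quasi-isomorphisms of lax symmetric monoidal functors on $\Cell\op$.
The resulting bijection $\HH^r(Y) \to \h^rC(Y)$ is an isomorphism in $\mhs$.
\end{prop}

\begin{proof}
Since $(Y \times Y')_{p+q-1} \subseteq (Y_{p-1} \times Y') \cup (Y \times Y'_{q-1})$, the exterior product sends $F^p \otimes F^q$ into $F^{p+q}$.
By the Leibniz rule, $a \times b \in D^{p+q}(Y \times Y')$ for $a \in D^p(Y)$ and $b \in D^q(Y')$.
If $i + j = p + q$, then the restriction of $a \times b$ to $Y_i \times Y'_j$ vanishes unless $(i, j) = (p, q)$, in which case it represents the cross product of $\pi a$ and $\pi b$.
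Hence $\pi(a \times b) = \mu(\pi a \otimes \pi b)$.
As $\pi$ is surjective and $\omega$ is faithful, $\mu$ inherits from the exterior product its naturality, associativity, symmetry, unit and compatibility with differentials.

Give $D(Y)$ the filtration induced by $F$, and filter $C(Y)$ by the subcomplexes $C^{\geq p}(Y)$.
In degree $n$, the complex $\gr^p D(Y)$ is zero if $n > p$, consists of the cocycles of $\gr^p\Omega'(Y)$ if $n = p$, and agrees with $\gr^p\Omega'(Y)$ if $n < p$.
On graded pieces, our two maps are thus the canonical maps
\[
\bigl(\h^p\gr^p\Omega'(Y)\bigr)[-p] \longleftarrow \tau^{\leq p}\gr^p\Omega'(Y) \longrightarrow \gr^p\Omega'(Y).
\]
These are quasi-isomorphisms because $Y$ is cellular.
The filtrations are finite, so the two maps are themselves quasi-isomorphisms.

Finally, the cocycles in $D^r(Y)$ are the degree $r$ cocycles of $F^r$, and $D^{r-1}(Y)$ contains the degree $r-1$ part of $F^r$.
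We thus have a surjection $\HH^r(Y, Y_{r-1}) \to \h^rD(Y)$.
Its composites with the bijections to $\HH^r(Y)$ and $\h^rC(Y)$ are induced by restriction to the pairs $(Y, \varnothing)$ and $(Y_r, Y_{r-1})$.
They are therefore surjections in $\mhs$ with the same kernel, which proves the last assertion.
\end{proof}

\section{Affine schemes}

\begin{motivation}
We now make the symbols $f \otimes a$ of the introduction into a complex with the right cohomology.
To derive the tensor product without losing its multiplication, we resolve the variable $f$ by free commutative algebras.
In characteristic zero, this is also a projective resolution.
\end{motivation}

\begin{summary}
The resolution is given in \ref{aff.2} and the derived tensor product in \ref{aff.3}.
We compute its cohomology in \ref{aff.4} and obtain the affine case of the theorem in \ref{aff.6}.
\end{summary}

\begin{defn}
\label{aff.1}
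A \emph{module} is a functor $P: \Cell \to \Vect$.
An \emph{algebra} is a lax symmetric monoidal such functor, whose products we write as $u \times u' \in P(Y \times Y')$.
Let $G$ be a functor from $\Cell\op$ to $\Cpx(\Vect)$ or $\Cpx(\Ind\mhs)$.
For a module $P$, define
\[
P \otimes_{\Cell} G
:=
\operatorname{coker}\Bigl(
\bigoplus_{f: Y \to Y'} P(Y) \otimes G(Y')
\xrightarrow{\ f_* \otimes 1 - 1 \otimes f^*\ }
\bigoplus_{Y} P(Y) \otimes G(Y)
\Bigr).
\]
Here vector spaces are given the trivial Hodge structure when necessary.
The construction commutes with $\omega$ and with colimits in each variable, and the Yoneda lemma gives
\begin{equation}
\label{aff.1.1}
\KK[\hom_{\Cell}(Y, -)] \otimes_{\Cell} G = G(Y),
\qquad
P \otimes_{\Cell} \KK[\hom_{\Cell}(-, Y)] = P(Y).
\end{equation}
If $P$ is an algebra and $G$ is lax symmetric monoidal, then $P \otimes_{\Cell} G$ is a cdga with product $(u \otimes a)(u' \otimes a') := (u \times u') \otimes (a \times a')$.
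For commutativity, let $\sigma: Y \times Y' \to Y' \times Y$ be the symmetry and note that
\[
(u' \times u) \otimes (a' \times a)
= \sigma_*(u \times u') \otimes (a' \times a)
= (-1)^{|a||a'|} (u \times u') \otimes (a \times a').
\]
Associativity and the unit law follow in the same way from the other constraints of $\Cell$.
\end{defn}

\begin{lemma}
\label{aff.2}
Each algebra $R$ admits a functorial augmented simplicial algebra $P_{\bullet}(R) \to R$ such that $P_{\bullet}(R)(Y)$ is a resolution of $R(Y)$ for each $Y$, and $P_n(R) \otimes_{\Cell} (-)$ is exact for each $n$.
\end{lemma}

\begin{proof}
Let $U$ be the forgetful functor from algebras to families $V = (V_Y)_{Y \in \Cell}$ of vector spaces.
It has a left adjoint
\[
L(V) := \bigoplus_{m \geq 0} \Bigl( \bigoplus_{Y^1, \ldots, Y^m} V_{Y^1} \otimes \cdots \otimes V_{Y^m} \otimes \KK[\hom_{\Cell}(Y^1 \times \cdots \times Y^m, -)] \Bigr)_{\mathfrak{S}_m},
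\]
where the subscript denotes coinvariants, and multiplication concatenates tensors and takes products of morphisms.
Indeed, a map $\phi: V \to UR$ extends uniquely to $L(V)$, by $v_1 \otimes \cdots \otimes v_m \otimes f \mapsto f_*(\phi v_1 \times \cdots \times \phi v_m)$.
Averaging over $\mathfrak{S}_m$ exhibits the module $L(V)$ as a direct summand of a sum of modules $\KK[\hom_{\Cell}(Y, -)]$.
By \eqref{aff.1.1}, $L(V) \otimes_{\Cell} (-)$ is exact.

Take the cotriple resolution $P_n(R) := (LU)^{n+1}R$.
After applying $U$, the unit of the adjunction provides an extra degeneracy, so this is a resolution (\cite[\S8.6]{Weibel}).
\end{proof}

\begin{defn}
\label{aff.3}
For $X \in \Aff$, let $R_X$ be the algebra
\[
R_X(Y) := \KK[\hom_{\Sch}(X, Y)],
\]
in which the product of $f: X \to Y$ and $f': X \to Y'$ is $(f, f'): X \to Y \times Y'$.
It is contravariant in $X$.
For $G$ as in \ref{aff.1}, define a presheaf of complexes on $\Aff$ by
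\[
G^{\sharp}(X) := \Tot\bigl(P_{\bullet}(R_X) \otimes_{\Cell} G\bigr).
\]
The total complex is formed with direct sums, and simplicial degree $n$ counts as degree $-n$.
If $G$ is lax symmetric monoidal, then $P_{\bullet}(R_X) \otimes_{\Cell} G$ is a simplicial cdga.
The shuffle map is associative, symmetric and unital, so $G^{\sharp}$ is then a presheaf of cdgas, naturally in $G$.

A presheaf of complexes of vector spaces $E$ on $\Aff$ can be regarded as a functor on $\Cell\op$ by forgetting filtrations.
We then have a natural map
\[
\varepsilon: E^{\sharp}(X) \longrightarrow R_X \otimes_{\Cell} E \longrightarrow E(X),
\]
where the first arrow is the augmentation and the second is $f \otimes a \mapsto f^*a$.
If $E$ is a presheaf of cdgas, equipped with its exterior product, then $\varepsilon$ is a map of cdgas, since $(f, f')^*(a \times a') = f^*a \cdot f'^*a'$.
\end{defn}

\begin{lemma}
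\label{aff.4}
The functor $G \mapsto G^{\sharp}$ preserves quasi-isomorphisms, and $\varepsilon: E^{\sharp} \to E$ is a quasi-isomorphism for each presheaf of complexes of vector spaces $E$ on $\Aff$.
\end{lemma}

\begin{proof}
The filtration of $G^{\sharp}(X)$ by simplicial degree is increasing, exhaustive and bounded below.
Its graded pieces are shifts of the complexes $P_n(R_X) \otimes_{\Cell} G$, so the first claim follows from \ref{aff.2}.

Suppose that $E = \KK[\hom_{\Sch}(-, Z)]$ with $Z$ affine.
By \ref{cell.2}$(i)$ and \eqref{aff.1.1},
\[
E^{\sharp}(X) = \colim_{\lambda} P_{\bullet}(R_X)(Z, \lambda).
\]
This colimit is filtered, and $\varepsilon$ exhibits each of its terms as a resolution of $R_X(Z, \lambda) = E(X)$.
So $\varepsilon$ is a quasi-isomorphism in this case.

A general $E$ has a semifree resolution, obtained by repeatedly adjoining generators to create and kill cohomology classes.
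This is a quasi-isomorphism $E' \to E$ in which $E'$ is the union of subcomplexes $0 = E'_0 \subseteq E'_1 \subseteq \cdots$ whose successive quotients are sums of shifts of presheaves $\KK[\hom_{\Sch}(-, Z)]$.
As functors of $E$, the source and target of $\varepsilon$ are exact, commute with shifts and colimits, and preserve quasi-isomorphisms.
The claim thus holds for each $E'_i$, then for $E'$, and then for $E$.
\end{proof}

\begin{defn}
\label{aff.5}
A \emph{Hodge model} on a full subcategory $\cS \subseteq \Sch$ is a presheaf $A$ on $\cS$ of cdgas in $\Ind\mhs$, together with quasi-isomorphisms of presheaves of cdgas
\[
\omega A \longleftarrow B \longrightarrow B' \longleftarrow \Omega,
\]
such that the resulting bijections $\HH^r(X) \to \h^rA(X)$ are morphisms in $\Ind\mhs$.
By the properties of $\omega$, they are then natural isomorphisms in $\Ind\mhs$.
\end{defn}

\begin{prop}
\label{aff.6}
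The presheaf $C^{\sharp}$ underlies a Hodge model on $\Aff$.
\end{prop}

\begin{proof}
By \ref{cell.4} and \ref{aff.4}, we have quasi-isomorphisms of presheaves of cdgas
\[
\omega C^{\sharp} \longleftarrow D^{\sharp} \longrightarrow (\Omega')^{\sharp} \xrightarrow{\ \varepsilon\ } \Omega' \longleftarrow \Omega.
\]
Take $B := D^{\sharp}$ and $B' := \Omega'$.
Given $X \in \Aff$, choose $Y \in \Cell$ with underlying scheme $X$, and lift $\id_X \in R_X(Y)$ to $u \in P_0(R_X)(Y)$.
The chain maps $a \mapsto u \otimes a$ form a commutative diagram
\[
\xymatrix{
\omega C(Y) \ar[d] & D(Y) \ar[l] \ar[r] \ar[d] & \Omega'(Y) \ar@{=}[d]
\\
\omega C^{\sharp}(X) & D^{\sharp}(X) \ar[l] \ar[r] & \Omega'(X).
}
\]
The bijection $\HH^r(X) \to \h^rC^{\sharp}(X)$ therefore factors as $\HH^r(Y) \to \h^rC(Y) \to \h^rC^{\sharp}(X)$.
The first arrow lies in $\mhs$ by \ref{cell.4}.
The second is induced by $u \otimes (-): C(Y) \to C^{\sharp}(X)$, which is a map of complexes in $\Ind\mhs$.
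\end{proof}

\section{Rectification}

\begin{motivation}
Every scheme receives a cohomology isomorphism from an affine scheme.
The construction involves choices.
We restore functoriality by using the choices made for all the schemes to which a given scheme maps.
\end{motivation}

\begin{summary}
Affine replacements are constructed in \ref{rect.2} and used in \ref{rect.3} to extend Hodge models from $\Aff$ to $\Sch$.
Theorem \ref{rect.4} follows.
\end{summary}

\begin{defn}
\label{rect.1}
A morphism $J \to X$ is \emph{acyclic} if $\HH^{\bullet}(T) \to \HH^{\bullet}(J \times_X T)$ is bijective for every morphism $T \to X$ in $\Sch$.
Acyclic morphisms are stable under composition and base change.
It suffices to test the condition on affine schemes $T$ mapping into some member of a fixed open cover of $X$.
Indeed, the Mayer--Vietoris sequence and induction on the size of an affine open cover then give it for separated $T$, and the same induction gives it for all $T$.
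In particular, Zariski locally trivial bundles of affine spaces are acyclic.
\end{defn}

\begin{lemma}[{cf.~\cite{Jouanolou, GK}}]
\label{rect.2}
For each scheme $X$, there is an acyclic morphism $q_X: J_X \to X$ with $J_X$ affine.
\end{lemma}

\begin{proof}
If $X$ is quasi-affine, write it as the complement of the zero locus of $f_1, \ldots, f_m$ in an affine scheme $\overline{X}$.
Let $J_X \subseteq \overline{X} \times \bA^m$ be defined by $\sum_i f_it_i = 1$.
It maps to $X$, and it is a trivial $\bA^{m-1}$-bundle where $f_i \neq 0$.

By induction on the size of an affine open cover, it now suffices to treat a union of open subschemes $X = U \cup V$ for which $J_U$ and $J_V$ exist.
The scheme $J_U \times_X J_V$ is acyclic over $U \cap V$.
It is locally closed in $J_U \times J_V$, so it receives an acyclic morphism from an affine scheme $W$.
A closed embedding $W \hookrightarrow \bA^N$ yields closed embeddings of $W$ into $J_1 := J_U \times \bA^N$ and $J_2 := J_V \times \bA^N$, both over $X$.
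Put
\[
J_X := \Spec\bigl(\mathcal{O}(J_1) \times_{\mathcal{O}(W)} \mathcal{O}(J_2)\bigr).
\]
This ring is finitely generated by the Artin--Tate lemma, since $\mathcal{O}(J_1) \times \mathcal{O}(J_2)$ is finite over it.
The scheme $J_X$ is the union of the closed subschemes $J_1$ and $J_2$, which meet in $W$, and it is their pushout in the category of schemes (\cite[\S3]{Schwede}).
It therefore maps to $X$.

Let $T \to X$ be a morphism with $T$ affine.
Then $J_X \times_X T$ is quasi-affine, and it is covered by the closed subschemes $J_1 \times_X T$ and $J_2 \times_X T$, which meet in $W \times_X T$.
These three schemes map by cohomology isomorphisms to the preimages in $T$ of $U$, $V$ and $U \cap V$.
Comparing the Mayer--Vietoris sequences of this closed cover and of the open cover of $T$, we conclude by the five lemma.
\end{proof}

\begin{prop}
\label{rect.3}
Let $(\cS, \cS')$ be $(\Aff, \Sep)$ or $(\Sep, \Sch)$.
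If there is a Hodge model on $\cS$, then there is one on $\cS'$.
\end{prop}

\begin{proof}
Choose $q_Z: J_Z \to Z$ as in \ref{rect.2} for each $Z \in \cS'$.
For $X \in \cS'$, let $I(X)$ be the directed set of those finite sets $S$ of morphisms $g: X \to Z_g$ in $\cS'$ which contain $\id_X$.
For $S \in I(X)$, put
\[
X_S := \Bigl\{ (y_g) \in \prod_{g \in S} J_{Z_g} \Bigm| q_{Z_g}(y_g) = g(q_X(y_{\id})) \text{ for all } g \in S \Bigr\}.
\]
The equations are pulled back from the diagonals of the $Z_g$.
Thus $X_S$ is locally closed in an affine scheme, and closed in it when $\cS' = \Sep$.
In both cases $X_S \in \cS$.
The morphism $X_S \to X$ given by $q_X(y_{\id})$ is acyclic, being the fiber product over $X$ of the morphisms $X \times_{Z_g} J_{Z_g} \to X$.

Let $f: X' \to X$ be a morphism in $\cS'$.
If $S' \in I(X')$ contains $gf$ for every $g \in S$, then
\[
X'_{S'} \longrightarrow X_S, \qquad (y_{g'})_{g' \in S'} \longmapsto (y_{gf})_{g \in S}
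\]
is a morphism over $f$.
These morphisms are compatible with composition.
Hence each presheaf of cdgas $E$ on $\cS$ gives, naturally in $E$, a presheaf of cdgas on $\cS'$:
\[
E^+(X) := \colim_{S \in I(X)} E(X_S).
\]
Filtered colimits are exact and commute with $\omega$.
A Hodge model on $\cS$ therefore yields quasi-isomorphisms
\[
\omega A^+ \longleftarrow B^+ \longrightarrow (B')^+ \longleftarrow \Omega^+ \longleftarrow \Omega,
\]
the last of which is pullback along the acyclic morphisms $X_S \to X$.
Compose the last two arrows.
For any $S$, the resulting bijection on cohomology factors as $\HH^r(X) \to \HH^r(X_S) \to \h^rA(X_S) \to \h^rA^+(X)$, and each of these arrows lies in $\Ind\mhs$.
\end{proof}

\begin{thm}
\label{rect.4}
There is a functor $\tilde{\Gamma}_{\Hdg}: (\Schk)\op \to \CAlg(\Cpx(\Ind \mhs))$ such that:
\begin{enumerate}
\item
$\h^r\tilde{\Gamma}_{\Hdg}(X)$ is naturally isomorphic to $\HH^r(X(\CC), \KK)$ with Deligne's mixed Hodge structure, for each $r \in \mathbf{Z}$;
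\item
the induced functor $\Gamma_{\Hdg}$ to the derived quasi-category underlies a symmetric monoidal functor $(\Schk)^{\mathrm{op}, \amalg} \to \cD(\Ind \mhs)^{\otimes}$;
\item
the isomorphisms in $(i)$ come from a natural zigzag of quasi-isomorphisms of cdgas between $\omega\tilde{\Gamma}_{\Hdg}(X)$ and $\APL(\Sing X(\CC))$.
\end{enumerate}
\end{thm}

\begin{proof}
By \ref{aff.6} and two applications of \ref{rect.3}, $(C^{\sharp})^{++}$ underlies a Hodge model on $\Sch$.
Put
\[
\tilde{\Gamma}_{\Hdg}(X) := (C^{\sharp})^{++}(X \otimes_{\kk} \CC).
\]
Then $(i)$ and $(iii)$ hold by \ref{aff.5}.

Like any presheaf of cdgas, $\tilde{\Gamma}_{\Hdg}$ is a lax symmetric monoidal functor to complexes.
Its structure maps are the unit $\KK \to \tilde{\Gamma}_{\Hdg}(\Spec\kk)$ and the exterior products
\[
\tilde{\Gamma}_{\Hdg}(X) \otimes \tilde{\Gamma}_{\Hdg}(X') \longrightarrow \tilde{\Gamma}_{\Hdg}(X \times_{\kk} X').
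\]
They are quasi-isomorphisms by $(iii)$ and the K\"unneth formula.
The tensor product of $\Cpx(\Ind\mhs)$ preserves quasi-isomorphisms, so the localization functor to $\cD(\Ind\mhs)$ is symmetric monoidal (\cite[4.1.7.4]{HA}).
The composite $\Gamma_{\Hdg}$ is thus lax symmetric monoidal with invertible structure maps, which is $(ii)$.
\end{proof}

\begin{rmk}
\label{rect.5}
On derived quasi-categories, $\omega$ is exact and conservative.
By $(iii)$, $\Gamma_{\Hdg}$ therefore inverts a morphism, or sends a square to a Cartesian square, exactly when singular cochains do.
In particular, it inherits from Betti cohomology the $\bA^1$-invariance and the Nisnevich and cdh excision considered in \cite[\S3]{Drew}.
The theorem asserts existence only, and we make no claim about comparing our functor with the one constructed in \cite{Drew}.
\end{rmk}

\section{Integral coefficients}

\setcounter{thm}{-1}

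\begin{notation}
\label{int.0}
Let $\LL \subseteq \mathbf{R}$ be a Noetherian subring of global dimension at most one with $\LL \otimes_{\mathbf{Z}} \mathbf{Q} = \KK$, and put
\[
\cD_{\LL}^{\otimes} := \cD(\Ind\mhs)^{\otimes} \times_{\cD(\KK)^{\otimes}} \cD(\LL)^{\otimes}.
\]
This is how the symmetric monoidal derived quasi-category of ind-mixed Hodge $\LL$-structures is defined in \cite[4.8]{Drew}.
Cohomology objects in it are computed componentwise.
\end{notation}

\begin{motivation}
Drew obtains his integral result \cite[4.9]{Drew} by gluing the rational functor to singular cochains.
The same gluing applies to our functor.
\end{motivation}

\begin{summary}
We check that \ref{rect.4}$(iii)$ supplies the gluing datum.
\end{summary}

\begin{cor}
\label{int.1}
There is a symmetric monoidal functor $(\Schk)^{\mathrm{op}, \amalg} \to \cD_{\LL}^{\otimes}$ whose cohomology objects are naturally Deligne's mixed Hodge $\LL$-structures, and whose underlying $\mathbf{E}_{\infty}$-algebra over $\LL$ at $X$ is naturally the singular cochain algebra $\mathrm{S}^{\bullet}(X(\CC), \LL)$.
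\end{cor}

\begin{proof}
Both $\APL$ and $\mathrm{S}^{\bullet}(-, \KK)$ define contravariant functors from spaces to $\CAlg(\cD(\KK))$ that send the point to $\KK$ and colimits to limits.
(The latter can be checked on underlying complexes, where (S) applies.)
They are therefore equivalent, by the universal property of the quasi-category of spaces (\cite[5.1.5.6]{HTT}).
By the same property, the underlying equivalence of complexes is integration.
Since $X(\CC)$ has finitely generated homology, \ref{rect.4}$(iii)$ now gives natural equivalences of $\mathbf{E}_{\infty}$-algebras
\[
\omega\Gamma_{\Hdg}(X) \simeq \mathrm{S}^{\bullet}(X(\CC), \KK) \simeq \mathrm{S}^{\bullet}(X(\CC), \LL) \otimes_{\LL} \KK.
\]
These define a functor $(\Schk)\op \to \CAlg(\cD_{\LL}^{\otimes})$ with the stated cohomology and underlying algebra.
The associated lax symmetric monoidal functor is symmetric monoidal because both of its components are, by \ref{rect.4}$(ii)$ and the K\"unneth theorem over $\LL$.
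\end{proof}

\end{document}
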